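\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}

\title{Exact multiplicity and uniqueness for Hamiltonian elliptic systems in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the solutions of the Hamiltonian system
\[
-\Delta u=\lambda v^r+v^p,\quad -\Delta v=\mu u^s+u^q,\quad u,v>0\ \text{ in }B,\qquad u=v=0\ \text{ on }\partial B,
\]
where $B\subset\R^N$ is a ball, $pq>1$, and $(p,q)$ lies on or below the critical hyperbola. If $qr<1$ and $ps<1$, there are exactly two solutions for $(\lambda,\mu)$ below a decreasing curve, exactly one on the curve and none above it. We also prove uniqueness and nondegeneracy for the Brezis--Nirenberg problem $\mu=0$, $qr=1$, which contains $\Delta^2v=\lambda v+v^p$ with Navier conditions. The restrictions on $r$ and $s$ cannot be dropped: for $N=3$ and $ps>1$ there may be four solutions.
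\end{abstract}

\section{Introduction}

Let $B_R$ be the ball of radius $R$ about the origin of $\R^N$, $N\ge1$. This paper concerns the exact number of solutions $u,v\in C^2(B_R)\cap C(\overline{B_R})$ of
\begin{equation}\label{HS}
\left\{
\begin{aligned}
-\Delta u&=f(v):=\lambda v^r+v^p&&\text{in }B_R,\\
-\Delta v&=g(u):=\mu u^s+u^q&&\text{in }B_R,\\
u&>0,\ v>0&&\text{in }B_R,\\
u&=v=0&&\text{on }\partial B_R,
\end{aligned}\right.
\end{equation}
with $\lambda,\mu\ge0$ and $r,s,p,q>0$. The leading powers always satisfy
\begin{equation}\tag{A1}
pq>1\qquad\text{and}\qquad\frac1{p+1}+\frac1{q+1}\ge1-\frac2N .
\end{equation}
In the concave-convex case the answer is the following. Morse index and degeneracy are defined after \eqref{eig}.

\begin{theorem}\label{T1}
Fix $R>0$ and assume {\rm(A1)}, $qr<1$ and $ps<1$. There are $\bar\mu>0$ and a continuous, strictly decreasing function $\lambda_*:[0,\bar\mu]\to[0,\infty)$, with $\lambda_*(\bar\mu)=0$, such that for $(\lambda,\mu)\ne(0,0)$:
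\begin{itemize}
\item[i.] if $\mu<\bar\mu$ and $\lambda<\lambda_*(\mu)$, then \eqref{HS} has exactly two solutions. They are ordered and nondegenerate. The smaller has Morse index $0$ and the larger has Morse index $1$;
\item[ii.] if $\mu\le\bar\mu$ and $\lambda=\lambda_*(\mu)$, then \eqref{HS} has exactly one solution, and it is degenerate;
\item[iii.] in all other cases \eqref{HS} has no solution.
\end{itemize}
\end{theorem}

Inverting the non-homogeneous function $g$, as Agudelo, Ruf and V\'elez also do in \cite{ARV}, turns \eqref{HS} into one fourth order equation, whose solutions have finite Morse index. We show that the second eigenvalue of its linearization never reaches the degenerate value. The solutions in all balls form a single curve, and it follows that this curve turns exactly once. We first recall what is known.

\medskip
If $p=q$, $r=s$ and $\lambda=\mu$, the solutions with $u=v$ are those of
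\begin{equation}\label{scalar}
-\Delta v=\lambda v^r+v^p,\quad v>0\ \text{ in }B_R,\qquad v=0\ \text{ on }\partial B_R .
\end{equation}
Let $N\geq3$ and $1<p\le\frac{N+2}{N-2}$. For $r=1$ this is the problem of Brezis and Nirenberg \cite{BN}. Uniqueness in a ball was proved by Kwong and Li \cite{KL}, Zhang \cite{Z} and Srikanth \cite{Sr}; see also \cite{AY,ET}. For $r<1$, Ambrosetti, Brezis and Cerami \cite{ABC} found two solutions for all $\lambda$ below a threshold, in any smooth bounded domain. After partial results in \cite{APY,OS}, Tang \cite{T} proved that in a ball there are no others. For $r>1$ uniqueness may fail, as Atkinson and Peletier \cite{AP} showed for $N=3$, $p=5$.

\medskip
For systems, Dalmasso \cite{D} proved uniqueness in a ball when $\lambda=\mu=0$, using the scale invariance of that case; see also \cite{KS}. Existence for critical problems of Brezis--Nirenberg type is studied in \cite{BGP,HMV,GS}. Moreira dos Santos \cite{dS} obtained at least two solutions in the concave-convex case with $\mu=0$. The problem with two parameters was taken up in \cite{ARV0,ARV}, and in dimension one in \cite{AKH}. The closest result to ours is Theorem 1.1 of \cite{ARV}. It assumes $r,s<1<p,q$, $qr<1$, $ps<1$ and strict subcriticality. In any smooth bounded domain it gives a threshold curve, with \emph{at least} two solutions below it and \emph{at least} one on it. These works do not bound the number of solutions from above. We know of no exact count for \eqref{HS} with $N\ge2$ and $\lambda+\mu>0$, apart from cases that reduce to \eqref{scalar}.

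\medskip
Besides (A1), we use the hypotheses
\begin{itemize}
\item[(A2)] $r<p$, $s<q$ and $\lambda+\mu>0$;
\item[(A3)] $qr\le1$ and $ps\le1$.
\end{itemize}
When $\mu=0$ the exponent $s$ plays no role, and we take it in $(0,1/p)$. Our second result concerns the limiting case $qr=1$.

\begin{theorem}\label{T2}
Fix $R>0$ and assume {\rm(A1)}, $\mu=0$ and $qr=1$. For each $\lambda>0$, \eqref{HS} has at most one solution. It is nondegenerate and has Morse index $1$. The values $\lambda>0$ for which it exists form a nonempty open interval.
\end{theorem}

With $m=1+1/q$, this is uniqueness of the positive solution of
\[
\Delta\big(|\Delta v|^{m-2}\Delta v\big)=\lambda v^{m-1}+v^p\ \text{ in }B_R,\qquad v=\Delta v=0\ \text{ on }\partial B_R,
\]
up to and including the critical exponent. The choice $q=1$ gives the biharmonic problem.

On the diagonal, Tang's theorem allows every $r<1$, while Theorem \ref{T1} requires $r<1/p$. For systems, concavity of the lower order terms is not enough.

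\begin{theorem}\label{T3}
Let $N=3$, $R>0$, $2<p<3$ and $\frac1p<s<1$. Define $q_c$ by $\frac1{p+1}+\frac1{q_c+1}=\frac13$, and let $0<r<1/q_c$. For every $q\le q_c$ close enough to $q_c$ there are $\lambda,\mu>0$ for which \eqref{HS} has at least four solutions.
\end{theorem}

\begin{remark}
Thus the bound $s<1/p$ in Theorem \ref{T1} cannot be relaxed for these $p,q_c$. We do not claim that it is optimal for every $(N,p,q)$. The linear perturbation $r=s=1$ with $p,q>1$, treated in \cite{HMV}, does not satisfy {\rm(A3)} and is not covered here.
\end{remark}

We now describe the reduction by inversion; see \cite{BST} for its history. Extend $g$ as an odd function, and let $F$ and $\Psi$ be the primitives of $f$ and $g^{-1}$ that vanish at $0$. Since $u=-g^{-1}(\Delta v)$, the system becomes
\[
\Delta\big(g^{-1}(\Delta v)\big)=f(v)\ \text{ in }B_R,\qquad v=\Delta v=0\ \text{ on }\partial B_R,
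\]
with energy $\int_{B_R}\big(\Psi(\Delta v)-F(v)\big)dx$. At a solution, the second variation is
\[
Q(\psi)=\int_{B_R}\Big(\frac{|\Delta\psi|^2}{g'(u)}-f'(v)\psi^2\Big)dx ,
\]
defined for $\psi\in H^1_0(B_R)$ with $\Delta\psi/\sqrt{g'(u)}\in L^2$. The associated problem $\Delta\big(\Delta\psi/g'(u)\big)=\nu f'(v)\psi$ reads
\begin{equation}\label{eig}
-\Delta\varphi=\nu f'(v)\psi,\qquad-\Delta\psi=g'(u)\varphi,\qquad\varphi,\psi\in H^1_0(B_R).
\end{equation}
It has eigenvalues $0<\nu_1<\nu_2\le\dots$ (see Section \ref{S4}). The \emph{Morse index} of $(u,v)$ is that of $Q$, namely the number of $\nu_j<1$. The solution is \emph{degenerate} if some $\nu_j$ equals $1$. No symmetry is imposed on $\varphi,\psi$.

Theorems \ref{T1} and \ref{T2} rest on the following bound.

\begin{theorem}\label{T4}
Assume {\rm(A1)}--{\rm(A3)}. Then $\nu_2>1$ for every solution of \eqref{HS}.
\end{theorem}

This follows in turn from a statement about the linearized system in concentric balls.

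\begin{theorem}\label{T5}
Assume {\rm(A1)}--{\rm(A3)}. Let $(u,v)$ solve \eqref{HS}, let $0<T\le R$, and let $\varphi,\psi\in H_0^1(B_T)$ satisfy
\begin{equation}\label{lin}
-\Delta\varphi=f'(v)\psi,\qquad-\Delta\psi=g'(u)\varphi\qquad\text{in }B_T .
\end{equation}
Then $\varphi$ and $\psi$ are radial, and they are both nonnegative or both nonpositive.
\end{theorem}

For scalar equations, combining a Poho\v zaev function with the quotient of two solutions is a known method; we learned it from \cite{KL,ET,T,SW}. For the system there are two quotients, $\varphi/u$ and $\psi/v$. They need not be monotone and need not turn at the same point. The new ingredient is a splitting $Y=Y_1+Y_2$ of the linearized Poho\v zaev function. The sum is controlled while both quotients decrease, and a single summand is monotone while only one of them does.

Section \ref{S2} collects technical results. Sections \ref{S3} and \ref{S4} prove Theorems \ref{T5} and \ref{T4}. Section \ref{S5} gives an a priori bound valid on the critical hyperbola. Section \ref{S6} constructs the solution curve, and Section \ref{S7} proves Theorems \ref{T1}--\ref{T3}. Some computations are left to the Appendix.

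\section{Technical results}\label{S2}

From now on (A1) and (A2) are in force. We write $t=|x|$, $d=R-t$, $n=N-1$ and
\[
\alpha=\frac N{p+1},\quad\beta=\frac N{q+1},\quad\kappa=\alpha+\beta-(N-2),\quad
\alpha_0=\frac{2(q+1)}{pq-1},\quad\beta_0=\frac{2(p+1)}{pq-1}.
\]
Then $\kappa=2(1-\alpha/\alpha_0)=2(1-\beta/\beta_0)\ge0$, and $\kappa=0$ exactly on the critical hyperbola.

By elliptic regularity and Hopf's lemma, the components of a solution belong to $C^2(\overline{B_R})$ and are comparable to $d$. Hence, with $\gamma=1-\min\{1,r,s\}\in[0,1)$,
\begin{equation}\label{weights}
0<f'(v),\ g'(u)\le Cd^{-\gamma}.
\end{equation}
The inequalities of H\"older and Hardy give
\begin{equation}\label{hardy}
\int_{B_R}d^{-\gamma}w^2\,dx\le C\|\nabla w\|_2^{\gamma}\|w\|_2^{2-\gamma}\qquad\text{for }w\in H^1_0(B_R).
\end{equation}

\begin{lemma}\label{radial}
Every solution of \eqref{HS} is radial.
\end{lemma}

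For $C^1$ nonlinearities this is due to Troy \cite{Tr}. A proof that allows \eqref{weights} is in the Appendix. We are thus led to the initial value problem
\begin{equation}\label{ivp}
(t^nu')'=-t^nf(v),\quad(t^nv')'=-t^ng(u),\quad u(0)=a>0,\quad v(0)=b>0,\quad u'(0)=v'(0)=0 .
\end{equation}
Let $[0,\varrho)$, $\varrho=\varrho(a,b)$, be the maximal interval on which $u$ and $v$ are positive. On $(0,\varrho)$ they are analytic and $u',v'<0$. If $\varrho<\infty$, they extend to $C^2[0,\varrho]$ with $u'(\varrho),v'(\varrho)<0$. We abbreviate $f=f(v(t))$ and $g=g(u(t))$.

\begin{lemma}\label{basic}
Let $(u,v)$ solve \eqref{ivp}.
\begin{itemize}
\item[(i)] For $0<t\le\varrho/2$, with constants independent of $a$ and $b$,
\begin{equation}\label{harn}
t^2f\le Nt|u'|\le Cu,\qquad t^2g\le Nt|v'|\le Cv,\qquad u\le Ct^{-\beta_0},\qquad v\le Ct^{-\alpha_0}.
\end{equation}
If $\lambda>0$, then also
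\begin{equation}\label{lower}
v^{1-qr}\ge c\,t^{2+2q}.
\end{equation}
\item[(ii)] If $bf(b)<\frac a2g(\frac a2)$, then $\varrho<\infty$ and $v(\varrho)=0<u(\varrho)$. If $ag(a)<\frac b2f(\frac b2)$, then $\varrho<\infty$ and $u(\varrho)=0<v(\varrho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $f$ decreases in $t$, we have $|u'|\ge tf/N$. Since $t^n|u'|$ increases, $u(t)\ge\int_t^{2t}|u'|\ge2^{-n}t|u'(t)|$. The same holds for $v$. Therefore $v\ge ct^{2+2q}f(v)^q$. Using $f(v)\ge v^p$ gives the upper bound for $v$, and using $f(v)\ge\lambda v^r$ gives \eqref{lower}. The bound for $u$ is symmetric.

For (ii), let $t_0^2=2Nb/g(a/2)$. For $t\le\min\{t_0,\varrho\}$ we have $u\ge a-f(b)t_0^2/(2N)>a/2$, and hence $v\le b-g(a/2)t^2/(2N)$. So $\varrho\le t_0$ and $u(\varrho)>0$. The other assertion is symmetric.
\end{proof}

Estimate \eqref{lower} is the radial form of the comparison with the sublinear system in \cite[Lemma 7.1]{ARV}. Next set
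\begin{gather*}
k_1=\frac{vf'(v)}{f(v)}\in[r,p],\qquad k_2=\frac{ug'(u)}{g(u)}\in[s,q],\\
e_1=\frac{p-r}{p+1}\,\lambda t^Nv^r|v'|,\qquad e_2=\frac{q-s}{q+1}\,\mu t^Nu^s|u'|.
\end{gather*}
We use two functions of Poho\v zaev--Mitidieri type \cite{M}:
\begin{align*}
P_1&=t^N\Big(u'v'+\frac{vf}{p+1}+\frac{ug}{q+1}\Big)+t^n\big(\alpha u'v+(\beta-\kappa)uv'\big),\\
P_2&=t^N\Big(u'v'+\frac{vf}{p+1}+\frac{ug}{q+1}\Big)+t^n\big((\alpha-\kappa)u'v+\beta uv'\big).
\end{align*}

\begin{lemma}\label{poho}
We have $P_1(0)=P_2(0)=0$ and
\[
P_1'=e_1+e_2+\kappa t^nug,\qquad P_2'=e_1+e_2+\kappa t^nvf .
\]
In particular $P_1,P_2\ge0$.
\end{lemma}

The proof is in the Appendix.

\section{Proof of Theorem \ref{T5}}\label{S3}

Assume (A1)--(A3), and let $(\varphi,\psi)\ne(0,0)$ solve \eqref{lin}.

\medskip
\noindent\emph{Step 1: symmetry.} Let $\varphi_o,\psi_o$ be the odd parts of $\varphi,\psi$ in $x_1$. Let $K_+$ be the Dirichlet Green operator of $B^+=B_T\cap\{x_1>0\}$. In $B^+$,
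\[
|\varphi_o|\le K_+\big(f'(v)|\psi_o|\big),\qquad|\psi_o|\le K_+\big(g'(u)|\varphi_o|\big).
\]
The functions $w_1=-\partial_1u$ and $w_2=-\partial_1v$ are positive in $B^+$ and solve \eqref{lin} there. Hence $w_1-K_+(f'(v)w_2)$ and $w_2-K_+(g'(u)w_1)$ are nonnegative and harmonic. By \eqref{weights} the two potentials vanish on the curved part of $\partial B^+$, while $w_1,w_2$ do not. So both differences are positive. It follows that
\[
\int_{B^+}g'(u)w_1|\varphi_o|\le\int_{B^+}f'(v)|\psi_o|\,K_+\big(g'(u)w_1\big)\le\int_{B^+}f'(v)w_2|\psi_o|,
\]
and the last inequality is strict unless $\psi_o=0$. All integrals are finite by \eqref{weights} and Hardy's inequality. The same estimate holds with the components exchanged, so $\varphi_o=\psi_o=0$. The direction $x_1$ is arbitrary, and $\varphi,\psi$ are radial.

\medskip
\noindent\emph{Step 2: the quotients.} The coefficients in \eqref{lin} are smooth inside $B_R$ and integrable in $t$ up to $R$. Thus $\varphi,\psi\in C^1[0,T]$, and they extend as analytic solutions to $(0,R)$. If $\varphi(0)\ge0\ge\psi(0)$, these values are not both zero. Then \eqref{lin} shows that $\varphi$ increases and $\psi$ decreases on $[0,T]$, which contradicts the boundary condition. After a change of sign we may therefore assume $\varphi(0),\psi(0)>0$. Set
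\[
\xi=\frac\varphi u,\quad\zeta=\frac\psi v,\quad\sigma_1=k_1\zeta-\xi,\quad\sigma_2=k_2\xi-\zeta,\quad
M_1=-t^nu^2\xi',\quad M_2=-t^nv^2\zeta'.
\]
These functions are continuous on $[0,T]$, and $M_1=t^n(u'\varphi-u\varphi')$, $M_2=t^n(v'\psi-v\psi')$. Therefore
\begin{equation}\label{flux}
M_1'=t^nuf\sigma_1,\qquad M_2'=t^nvg\,\sigma_2,
\end{equation}
and the boundary condition gives
\begin{equation}\label{bc}
\xi(T)=\zeta(T)=0\ \text{ if }T<R,\qquad M_1(T)=M_2(T)=0\ \text{ if }T=R .
\end{equation}

Suppose, for a contradiction, that $\xi$ or $\zeta$ is negative somewhere in $(0,T)$. Neither is then constant. Indeed, if $\xi$ were, $\sigma_1=0$ would make both positive, and likewise for $\zeta$. So their critical points are isolated in $(0,R)$.

\medskip
\noindent\emph{Step 3: two auxiliary functions.} Define
\[
Y_1=t^nu\,(tv'+\alpha v)\,\xi'+\frac{t^Nvf}{p+1}\,\sigma_1,\qquad
Y_2=t^nv\,(tu'+\beta u)\,\zeta'+\frac{t^Nug}{q+1}\,\sigma_2,\qquad Y=Y_1+Y_2 .
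\]
By \eqref{flux}:
\begin{equation}\label{signs}
\begin{aligned}
&\text{at an interior local minimum of $\xi$ (resp.\ $\zeta$), } \sigma_i\le0\text{ and }Y_i\le0\text{ for $i=1$ (resp.\ $2$)};\\
&\text{at an interior local maximum these inequalities are reversed.}
\end{aligned}
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{ident}
We have $Y_1(0)=Y_2(0)=0$. If $T=R$, then $Y_1$ and $Y_2$ extend continuously to $R$ with value $0$. On $(0,T)$,
\begin{align}
Y_1'&=e_1(r\zeta-\xi)-\Big(P_1+\frac q{q+1}t^Nug\Big)\xi'+\frac{k_1}{p+1}t^Nvf\,\zeta',\label{Y1}\\
Y_2'&=e_2(s\xi-\zeta)-\Big(P_2+\frac p{p+1}t^Nvf\Big)\zeta'+\frac{k_2}{q+1}t^Nug\,\xi'.\label{Y2}
\end{align}
\end{lemma}

\begin{lemma}\label{sum}
Let $0\le t_0<t_1\le T$. Suppose that $\xi$ and $\zeta$ attain their minima over $[t_0,t_1]$ only at $t_1$, and that
\begin{equation}\label{cone}
\xi(t_1)\le r\zeta(t_1),\qquad\zeta(t_1)\le s\xi(t_1).
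\end{equation}
Then $Y(t_1)>Y(t_0)$.
\end{lemma}

\begin{proof}
Adding \eqref{Y1} and \eqref{Y2} gives
\[
Y'=e_1(r\zeta-\xi)+e_2(s\xi-\zeta)-A_1\xi'-A_2\zeta',
\]
where
\[
A_1=P_1+\frac{q-s}{q+1}\mu t^Nu^{s+1}\ge0,\qquad A_2=P_2+\frac{p-r}{p+1}\lambda t^Nv^{r+1}\ge0 .
\]
By Lemma \ref{poho}, $A_1'=e_1-se_2+D_1$ and $A_2'=e_2-re_1+D_2$, with
\[
D_1=t^n\big(\kappa ug+\beta(q-s)\mu u^{s+1}\big),\qquad D_2=t^n\big(\kappa vf+\alpha(p-r)\lambda v^{r+1}\big).
\]
Put $\hat\xi=\xi-\xi(t_1)$ and $\hat\zeta=\zeta-\zeta(t_1)$. Integration by parts yields
\begin{align*}
Y(t_1)-Y(t_0)={}&A_1(t_0)\hat\xi(t_0)+A_2(t_0)\hat\zeta(t_0)+\int_{t_0}^{t_1}\big(D_1\hat\xi+D_2\hat\zeta\big)dt\\
&+\big(r\zeta(t_1)-\xi(t_1)\big)\int_{t_0}^{t_1}e_1\,dt+\big(s\xi(t_1)-\zeta(t_1)\big)\int_{t_0}^{t_1}e_2\,dt .
\end{align*}
Every term is nonnegative. The integral containing $D_1,D_2$ is positive because $\lambda+\mu>0$.
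\end{proof}

By a \emph{well} of $\xi$ or $\zeta$ we mean a point of $(0,T)$ where that function has a negative local minimum. Hypothesis (A3) produces \eqref{cone} at wells.

\begin{lemma}\label{well}
Let $t_1$ be a well of $\zeta$. Then $\xi(t_1)\le r\zeta(t_1)<0$. If in addition $\xi'(t_1)\le0$, then \eqref{cone} holds. The same is true with the two components exchanged.
\end{lemma}

\begin{proof}
By \eqref{signs}, $k_2\xi\le\zeta<0$ at $t_1$. Since $k_2\le q\le1/r$, we get $\xi\le\zeta/q\le r\zeta$.

Now let $\xi'(t_1)\le0$, so that $M_1(t_1)\ge0=M_2(t_1)$, and suppose $\zeta(t_1)>s\xi(t_1)$. As long as $\xi<0$ and $\zeta>s\xi$, the inequalities $k_1s\le ps\le1$ and $k_2\ge s$ give
\[
\sigma_1>(k_1s-1)\xi\ge0,\qquad\sigma_2\le s\xi-\zeta<0 .
\]
By \eqref{flux}, $M_1$ is then positive and increasing and $M_2$ is negative. So $\xi$ decreases and $\zeta$ increases, and the conditions $\xi<0$, $\zeta>s\xi$ persist up to $T$. Hence $\xi(T)<0$ and $M_1(T)>0$, which contradicts \eqref{bc}.
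\end{proof}

\noindent\emph{Step 4: iteration.} Call $t_0\in[0,T)$ a \emph{starting point} in either of two cases:
\begin{itemize}
\item $t_0=0$;
\item $Y(t_0)>0$, both $\xi$ and $\zeta$ are negative at $t_0$, and both decrease immediately to the right of $t_0$.
\end{itemize}
We claim that every starting point $t_0$ is followed by a starting point $t_2>t_0$ which is a critical point of $\xi$ or $\zeta$ and satisfies $Y(t_2)>Y(t_0)$.

Let $t_1$ be the first well of $\xi$ or $\zeta$ in $(t_0,T)$, and let $t_1=T$ if there is none. Since $(t_0,t_1)$ contains no well, we have:
\begin{itemize}
\item[$(*)$] if $\xi$ or $\zeta$ is negative at a point of $(t_0,t_1]$, then this function is negative and decreasing on a left neighbourhood of $t_1$, and its minimum over $[t_0,t_1]$ is attained only at $t_1$.
\end{itemize}

Suppose first that $t_1=T$. One of the functions, say $\zeta$, is negative somewhere in $(t_0,T)$. By $(*)$ and \eqref{bc} we have $T=R$, $M_2\ge0$ near $R$, and $M_2(R)=0$. So $\sigma_2\le0$ along a sequence tending to $R$. In the limit, $\xi(R)\le\zeta(R)/q\le r\zeta(R)<0$. Now $(*)$ applies to $\xi$, and the same argument gives $\zeta(R)\le s\xi(R)$. Lemma \ref{sum} yields $Y(R)>Y(t_0)\ge0$, which contradicts Lemma \ref{ident}.

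Thus $t_1<T$, and by symmetry we may assume that $t_1$ is a well of $\zeta$. By Lemma \ref{well}, $\xi(t_1)<0$. By $(*)$, $\xi'(t_1)\le0$, so \eqref{cone} holds. Lemma \ref{sum} and \eqref{signs} give
\[
Y_1(t_1)\ge Y(t_1)>Y(t_0)\ge0 .
\]
By \eqref{signs} again, $t_1$ is not a local minimum of $\xi$. Hence $\xi$ keeps decreasing after $t_1$, while $\zeta$ increases.

Let $(t_1,t_2)\subset(t_1,T)$ be the maximal interval on which $\xi$ decreases and $\zeta$ increases. There $r\zeta-\xi\ge0$, so all three terms on the right of \eqref{Y1} are nonnegative. Consequently
\[
Y_1(t_2)\ge Y_1(t_1)>Y(t_0)\ge0,\qquad\xi(t_2)<0 .
\]
By \eqref{bc} and Lemma \ref{ident}, $t_2<T$. By \eqref{signs}, $t_2$ is not a local minimum of $\xi$. It is therefore a local maximum of $\zeta$, and $\sigma_2(t_2)\ge0$, $Y_2(t_2)\ge0$. It follows that $\zeta(t_2)\le k_2\xi(t_2)<0$ and $Y(t_2)>Y(t_0)$. Both functions decrease to the right of $t_2$, and the claim is proved.

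Starting from $0$, we obtain an increasing sequence of critical points of $\xi$ or $\zeta$ in $(0,T)$, along which $Y$ is positive and increasing. The sequence cannot accumulate in $(0,R)$. So $T=R$ and the sequence tends to $R$. But $Y\to0$ at $R$. This contradiction shows that $\varphi,\psi\ge0$. \qed

\section{Proof of Theorem \ref{T4}}\label{S4}

Let $(u,v)$ solve \eqref{HS}, and let $K$ be the Dirichlet Green operator of $B_R$. Give $H^1_0(B_R)$ the norm $\|\nabla\cdot\|_2$. By \eqref{weights}, \eqref{hardy} and Rellich's theorem, the maps
\[
J_1w=\sqrt{f'(v)}\,w,\qquad J_2w=\sqrt{g'(u)}\,w
\]
are compact from $H_0^1(B_R)$ to $L^2(B_R)$. Hence
\[
\mathcal A=J_1J_2^*=\sqrt{f'(v)}\,K\sqrt{g'(u)}
\]
is compact and injective on $L^2(B_R)$. If $-\Delta\psi=\sqrt{g'(u)}\,h$, then $Q(\psi)=\|h\|_2^2-\|\mathcal Ah\|_2^2$. The numbers $1/\nu_j$ are the eigenvalues of $\mathcal A^*\mathcal A$, with eigenfunctions $h=\sqrt{g'(u)}\,\varphi$. This self-adjoint operator has a positive kernel. By the Perron--Frobenius theorem, $\nu_1$ is simple, the corresponding $\varphi,\psi$ are positive, and $\|\mathcal A\|^2=1/\nu_1$.

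Let $\Pi_T$ be the orthogonal projection of $H_0^1(B_R)$ onto $H_0^1(B_T)$. The operator $\mathcal A_T=J_1\Pi_TJ_2^*$ plays the same role for $B_T$, with the same coefficients. Call its eigenvalues in \eqref{eig} $\nu_j(T)$. The map $T\mapsto\Pi_T$ is strongly continuous and tends to $0$ as $T\to0$. By compactness, $T\mapsto\mathcal A_T$ is norm continuous and tends to $0$. So $\nu_2(T)$ is continuous on $(0,R]$ and tends to $\infty$ as $T\to0$.

If $\nu_2(R)\le1$, then $\nu_2(T)=1$ for some $T\le R$. The corresponding $(\varphi,\psi)$ solves \eqref{lin}. Moreover $\sqrt{g'(u)}\,\varphi$ is orthogonal to the first eigenfunction, which is positive in $B_T$. Thus $\varphi$ changes sign, contrary to Theorem \ref{T5}. \qed

\medskip
We record a formula for $\nu_1$. Test the equations in \eqref{eig}, for the positive eigenfunctions, with $v$ and $u$ respectively. This gives $\int g\varphi=\nu_1\int k_1f\psi$ and $\int f\psi=\int k_2g\varphi$. Therefore
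\begin{equation}\label{mean}
\frac1{\nu_1}=\frac{\int k_1f\psi\,dx}{\int f\psi\,dx}\cdot\frac{\int k_2g\varphi\,dx}{\int g\varphi\,dx}.
\end{equation}

\section{An a priori bound}\label{S5}

Hypothesis (A3) is not needed in this section.

\begin{prop}\label{apriori}
Fix $\lambda,\mu$ and $t_0,c_0>0$. The values $u(0)$ and $v(0)$ are bounded on the set of solutions of \eqref{HS} with $R\ge2t_0$, $u(t_0)\ge c_0$ and $v(t_0)\ge c_0$.
\end{prop}

\begin{proof}
Suppose they are unbounded along a sequence, whose index we omit. By Lemma \ref{basic}(ii), both $a=u(0)$ and $b=v(0)$ tend to infinity, and $a^{q+1}\le Cb^{p+1}$. Hence $g(a)\le Cb^{1+2/\alpha_0}$. Since $v(t)\ge b-g(a)t^2/(2N)$, for a small fixed $c>0$ we have
\begin{equation}\label{core}
v(\varepsilon)\ge b/2,\qquad\text{where }\varepsilon=c\,b^{-1/\alpha_0}\to0 .
\end{equation}

\emph{Case $\kappa>0$.} Here $\alpha_0>N/(p+1)$. Lemma \ref{poho} gives
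\[
P_2(t_0)\ge\kappa\int_0^\varepsilon t^nv^{p+1}dt\ge c\,b^{\,p+1-N/\alpha_0}\to\infty .
\]
But $P_2(t_0)$ is bounded, by \eqref{harn}.

\emph{Case $\kappa=0$.} Now $\alpha_0=\alpha$ and $\alpha+\beta=N-2$. The functions $\theta_1=-tu'/u$ and $\theta_2=-tv'/v$ are uniformly bounded on $(0,t_0]$, by \eqref{harn}. Dividing $P_1\ge0$ by $t^{N-2}uv$, we obtain
\begin{equation}\label{neck}
\alpha\beta\le(\theta_1-\beta)(\theta_2-\alpha)+\frac{t^2f}{(p+1)u}+\frac{t^2g}{(q+1)v}.
\end{equation}
We look for a point where this fails. Consider $y=\log(t^\alpha v)$ as a function of $\tau=\log t$ on $I=[\log\varepsilon,\log t_0]$. It satisfies
\[
\dot y=\alpha-\theta_2,\qquad\ddot y=\theta_2(N-2-\theta_2)-t^2g/v .
\]
We have $y\le C$ and $|\dot y|\le C$ on $I$. By \eqref{core} and the hypothesis, $y\ge-C$ at both endpoints.

Fix $\eta\in(0,1)$ and $L>1$. Let $\bar\tau$ be the midpoint of $I$, and let $\tau_*=\log t_*$ minimize $y+\eta\sqrt{1+(\tau-\bar\tau)^2}$ on $I$. The minimum is at most $C+1$, and $|I|\to\infty$. So the distance from $\tau_*$ to both endpoints tends to infinity. In particular $t_*\to0$, and eventually $[t_*/L,Lt_*]\subset[\varepsilon,t_0]$. At $\tau_*$ we have $|\dot y|\le\eta$ and $\ddot y\ge-\eta$, whence
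\begin{equation}\label{neck2}
|\theta_2-\alpha|\le\eta,\qquad t^2g/v\le\alpha\beta+C\eta\qquad\text{at }t_* .
\end{equation}
Minimality also gives $v(t)\ge L^{-\eta}v(t_*)(t_*/t)^\alpha$ on $[t_*/L,Lt_*]$. Integrating the equation for $u$ twice, we find
\[
u(t_*)\ge c_LL^{-p\eta}\,t_*^2\,v(t_*)^p,\qquad c_L=\int_1^Lt^{-n}\int_{1/L}^tz^{\,n-p\alpha}\,dz\,dt .
\]
Since $N-p\alpha=\alpha$, we have $c_L\to1/(\alpha\beta)$ as $L\to\infty$. Finally, $f(v)\le(1+\eta)v^p+C_\eta$ and $t_*^2/u(t_*)\le t_*^2/c_0\to0$. Inserting these estimates and \eqref{neck2} into \eqref{neck}, and passing to the limit along the sequence, we get
\[
\alpha\beta\le C\eta+\frac{(1+\eta)L^{p\eta}}{(p+1)c_L}+\frac{\alpha\beta}{q+1}.
\]
Let $\eta\to0$ and then $L\to\infty$. We obtain $1\le\frac1{p+1}+\frac1{q+1}$, which contradicts $pq>1$.
\end{proof}

\section{Preliminary multiplicity results}\label{S6}

We fix $(\lambda,\mu)$ and let the radius vary. This is equivalent to moving the parameters. Indeed, $(u,v)\mapsto\big(\rho^{\beta_0}u(\rho\,\cdot),\rho^{\alpha_0}v(\rho\,\cdot)\big)$ is a bijection, preserving the $\nu_j$, between the solutions with data
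\begin{equation}\label{scale}
(\lambda,\ \mu,\ R)\qquad\text{and}\qquad\big(\rho^{\alpha_0(p-r)}\lambda,\ \rho^{\beta_0(q-s)}\mu,\ R/\rho\big).
\end{equation}
In the first two lemmas we assume
\begin{equation}\tag{E}
\varrho(a,b)<\infty\quad\text{for all }a,b>0 .
\end{equation}
By \eqref{lower}, (E) holds if $\lambda>0$ and $qr\le1$. Symmetrically, it holds if $\mu>0$ and $ps\le1$. The shooting argument below is classical for Lane--Emden systems; compare \cite{SZ,D,KS}.

\begin{lemma}\label{curve}
Assume {\rm(E)}. For each $a>0$ there is exactly one radius $R(a)$ for which \eqref{HS} has a solution with $u(0)=a$, and this solution $(u_a,v_a)$ is unique. The radius $R(a)$ and the rescaled pair $(u_a,v_a)(R(a)\,\cdot)\in C^1([0,1])^2$ depend continuously on $(a,\lambda,\mu,q)$, within the set where {\rm(E)} holds.
\end{lemma}

\begin{proof}
The solution of \eqref{ivp} depends continuously on the data on every interval $[0,\varrho-\delta]$. Beyond $\varrho-\delta$, nearby solutions have slopes between two negative constants, and one of their components is $O(\delta)$ at $\varrho-\delta$. So their maximal interval ends within $O(\delta)$ of $\varrho$. Their second derivatives are uniformly bounded. Hence $\varrho$ and $(u,v)(\varrho\,\cdot)\in C^1([0,1])^2$ are continuous functions of the data.

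The continuous function $\omega(b)=u(\varrho)-v(\varrho)$ vanishes exactly when $(u,v)$ solves \eqref{HS} with $R=\varrho$. By Lemma \ref{basic}(ii), it is positive for small $b$ and negative for large $b$.

Suppose it vanishes at $b_1<b_2$, with solutions $(u_i,v_i)$ and radii $\varrho_i$. By \eqref{ivp} and the monotonicity of $f$ and $g$, the differences $u_1-u_2$ and $v_2-v_1$ are positive and increasing on $(0,\min\{\varrho_1,\varrho_2\}]$. At the right endpoint we then have $u_1>0$ and $v_2>0$, which is impossible. So $\omega$ has exactly one zero and changes sign there. This zero depends continuously on the data.
\end{proof}

\begin{lemma}\label{inj}
Assume {\rm(E)}. The eigenvalue $\nu_1$ of $(u_a,v_a)$ is continuous in $a$. If $(u_a,v_a)$ is nondegenerate, then $R(\cdot)$ is injective near $a$.
\end{lemma}

\begin{proof}
Rescale all solutions to $B_1$. By Lemma \ref{curve}, they are comparable to $d$ locally uniformly in $a$. So $d\sqrt{f'(v_a)}$ and $d\sqrt{g'(u_a)}$ are continuous in $a$ for the uniform norm. By Hardy's inequality $J_1$ and $J_2$ are norm continuous, and hence $\nu_1$ is continuous.

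Suppose that $a_j\ne a_j'$ both tend to $a$ and that $R(a_j)=R(a_j')$. Normalize the difference of the two rescaled solutions in $C^1([0,1])^2$. It is $O(d)$, and it solves a linear system whose coefficients are difference quotients of $f$ and $g$, multiplied by $R(a_j)^2$. These coefficients are $O(d^{-\gamma})$ and converge locally uniformly in $B_1$. The normalized differences are therefore bounded in $C^2([0,1])^2$, and a subsequence converges in $C^1$. The limit is a nontrivial solution of \eqref{eig} with $\nu=1$, so $(u_a,v_a)$ is degenerate.
\end{proof}

The next lemma uses that $f$ and $g$, although neither convex nor concave in general, are convex in logarithmic variables. This use of logarithmic convexity is in the spirit of Kingman \cite{Ki}.

\begin{lemma}\label{fold}
Let $(u,v)$ solve \eqref{HS} with data $(\lambda,\mu,R)$ and first eigenvalue $\nu_1$. Let $(\tilde u,\tilde v)$ solve \eqref{HS} with data $\tilde\lambda\ge\lambda$, $\tilde\mu\ge\mu$, $\tilde R\ge R$.
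\begin{itemize}
\item[(i)] If $\nu_1>1$, then $u\le\tilde u$ and $v\le\tilde v$ in $B_R$.
\item[(ii)] If $\nu_1=1$, then the two solutions and their data coincide.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U=\log(\tilde u/u)$ and $V=\log(\tilde v/v)$ in $B_R$. They are bounded below and are $O(1+|\log d|)$. We have $\tilde u\ge K(f(\tilde v))$, and $K(x,y)f(v(y))\,dy/u(x)$ is a probability measure. Jensen's inequality and the convexity of $z\mapsto\log f(e^z)$ give
\begin{equation}\label{jensen}
uU\ge K\Big(f(v)\log\frac{f(\tilde v)}{f(v)}\Big)\ge K\big(f'(v)\,vV\big).
\end{equation}
In the same way, $vV\ge K\big(g'(u)\,uU\big)$.

(i) The negative parts satisfy $uU^-\le K(f'(v)vV^-)$ and $vV^-\le K(g'(u)uU^-)$. Hence
\[
\big\|\sqrt{g'(u)}\,uU^-\big\|_2\le\|\mathcal A\|\,\big\|\sqrt{f'(v)}\,vV^-\big\|_2\le\nu_1^{-1}\big\|\sqrt{g'(u)}\,uU^-\big\|_2 ,
\]
and $U^-=V^-=0$.

(ii) Let $\varphi,\psi>0$ solve \eqref{eig} with $\nu=1$. Then
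\[
\int g'(u)\varphi\,uU\ge\int f'(v)\psi\,vV\ge\int g'(u)\varphi\,uU .
\]
So equality holds throughout \eqref{jensen} and its analogue for $V$. If $\lambda>0$, the function $z\mapsto\log f(e^z)$ is strictly convex. This forces $V=0$, and then $U=0$ by \eqref{jensen}. If $\mu>0$ we argue with $g$. Thus $(\tilde u,\tilde v)=(u,v)$ in $B_R$. The boundary condition and the equations show that the data agree.
\end{proof}

\begin{lemma}\label{ends}
If $\lambda>0$ and $qr<1$, then $R(a)\to0$ as $a\to0$ and as $a\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{lower}, $R(a)^{2+2q}\le Cv_a(0)^{1-qr}$. By Lemma \ref{basic}(ii), $v_a(0)\to0$ as $a\to0$. This proves the first limit. If $R(a)\ge2t_0>0$, then \eqref{lower} and \eqref{harn} bound $v_a(t_0)$ and $u_a(t_0)$ from below. Proposition \ref{apriori} then bounds $a$, which proves the second limit.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S7}

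\begin{proof}[Proof of Theorem \ref{T1}]
Since $r<1/q<p$ and $s<1/p<q$, hypotheses (A2) and (A3) hold for $(\lambda,\mu)\neq(0,0)$.

\emph{Step 1: fixed parameters.} Exchanging the two equations if necessary, assume $\lambda>0$. By Lemmas \ref{curve} and \ref{ends}, $R(\cdot)$ attains its maximum $R^*=R^*(\lambda,\mu)$ at some $a^*$. It is not injective near $a^*$. By Lemma \ref{inj}, the solution at $a^*$ is degenerate.

By Theorem \ref{T4}, every degenerate solution has $\nu_1=1$. Lemma \ref{fold}(ii), with $(\tilde u,\tilde v)=(u_{a^*},v_{a^*})$, then shows that $a^*$ is the only degenerate value. So $R(\cdot)$ is continuous and locally injective on $(0,a^*)$ and on $(a^*,\infty)$. It therefore increases strictly from $0$ to $R^*$ on the first interval, and decreases strictly to $0$ on the second. Together with Lemma \ref{radial}, this proves that \eqref{HS} has
\begin{equation}\label{count}
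\text{exactly two solutions if }R<R^*,\quad\text{exactly one if }R=R^*,\quad\text{none if }R>R^*.
\end{equation}

As $a\to0$ we have $\sup k_1\to r$, while $k_2\le q$. By \eqref{mean}, $\nu_1>1$ for small $a$. By continuity, $\nu_1>1$ on all of $(0,a^*)$. For $a>a^*$, the inequality $\nu_1>1$ would give $u_a\le u_{a^*}$ by Lemma \ref{fold}(i), which fails at the origin. So $\nu_1<1<\nu_2$ for $a>a^*$. This determines the Morse indices. The two solutions in the same ball are ordered by Lemma \ref{fold}(i).

\emph{Step 2: the threshold curve.} By Lemma \ref{fold}(ii), $R^*$ is strictly decreasing in each of $\lambda$ and $\mu$. By \eqref{scale},
\begin{equation}\label{hom}
R^*\big(\rho^{\alpha_0(p-r)}\lambda,\rho^{\beta_0(q-s)}\mu\big)=R^*(\lambda,\mu)/\rho .
\end{equation}
Monotonicity and \eqref{hom} show that $R^*$ is upper semicontinuous on $[0,\infty)^2\setminus\{0\}$. They also show that it tends to $\infty$ at the origin and to $0$ at infinity. By Lemma \ref{curve}, $R^*$ is a supremum of continuous functions. Hence it is continuous.

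Let $\bar\mu$ be the unique number with $R^*(0,\bar\mu)=R$. For $\mu\in[0,\bar\mu]$, let $\lambda_*(\mu)$ be the unique number with $R^*(\lambda_*(\mu),\mu)=R$. The function $\lambda_*$ is strictly decreasing. Its graph is compact, so it is continuous. Assertions i.--iii.\ now follow from \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\lambda>0$. Hypotheses (A2), (A3) and (E) hold. We have $k_2=q$ and $k_1>r=1/q$ in $B_R$, so $\nu_1<1$ by \eqref{mean}. By Theorem \ref{T4}, every solution is nondegenerate and has Morse index $1$. By Lemmas \ref{curve} and \ref{inj}, $R(\cdot)$ is continuous and locally injective on $(0,\infty)$. It is therefore strictly monotone, and its range is an open interval. This gives uniqueness in each ball. The assertion on the set of $\lambda$ follows from \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We first study $q=q_c$, $\lambda=0$, $\mu=1$. Condition (E) holds. Indeed, if $\varrho=\infty$, then \eqref{harn} gives $u\ge ct^2v^p$ and $v\ge ct^2u^s$. Hence $u\le Ct^{-2(p+1)/(ps-1)}$, and this exponent exceeds $1$ in absolute value. But a positive superharmonic function in $\R^3$ is at least $c/t$ for large $t$.

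We claim that $R(a)\to\infty$ as $a\to0$ and as $a\to\infty$. Write $R=R(a)$ and $b=v_a(0)$. From $a\le R^2f(b)$ and $b\le R^2g(a)$ we get $a\le CR^{2+2p}a^{ps}$ for $a\le1$. Since $ps>1$, the first limit follows.

For the second, suppose that $R$ stays bounded along a sequence $a\to\infty$. Put
\[
m_1=R^2|u'(R)|=\int_0^Rt^2v^p\,dt,\qquad m_2=R^2|v'(R)|=\int_0^Rt^2g\,dt .
\]
Then $|u'|\le m_1/t^2$, $u\le m_1/t$ and $v\le m_2/t$. Lemma \ref{poho} and the inequality $p<3$ give
\[
\frac{m_1m_2}R=P_1(R)=\int_0^Re_2\,dt\le m_1^{1+s}R^{2-s},\qquad m_1\le Cm_2^pR^{3-p}.
\]
So $m_2\le Cm_1^s\le Cm_2^{ps}$, and $m_1,m_2$ are bounded away from zero.

Since $f$ and $g$ decrease in $t$, at least one eighth of the integrals defining $m_1,m_2$ comes from $(0,R/2)$. By \eqref{harn},
\[
u(R/2)\ge c\,m_1/R,\qquad c\,m_2/R\le v(R/2)\le CR^{-\alpha}.
\]
As $\alpha=3/(p+1)<1$, the radius $R$ is bounded away from zero. So are $u(R/2)$ and $v(R/2)$. This contradicts Proposition \ref{apriori} and proves the claim.

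Choose $a_1<a_2<a_3$ with $R(a_2)<\min\{R(a_1),R(a_3)\}$. By Lemma \ref{curve}, this inequality persists for $q\le q_c$ close to $q_c$ and for small $\lambda>0$. For such data $qr<1$, so $R(a)\to0$ at both ends by Lemma \ref{ends}. Every value strictly between $R(a_2)$ and $\min\{R(a_1),R(a_3)\}$ is then taken at least four times. By \eqref{scale}, the four solutions can be transferred to the given ball.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{radial}]
We use moving planes in the small-measure form of Berestycki and Nirenberg \cite{BeN}. For $0<\tau<R$, let $\Sigma_\tau=B_R\cap\{x_1>\tau\}$. Let $u^\tau,v^\tau$ be the reflections of $u,v$ in $\{x_1=\tau\}$. Put $U=(u-u^\tau)^+$ and $V=(v-v^\tau)^+$ in $\Sigma_\tau$, and extend them by zero. They belong to $H_0^1(B_R)$.

Reflection moves the points of $\Sigma_\tau$ closer to the origin, so $u,u^\tau,v,v^\tau\ge cd$ in $\Sigma_\tau$. Hence
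\[
f(v)-f(v^\tau)\le Cd^{-\gamma}V,\qquad g(u)-g(u^\tau)\le Cd^{-\gamma}U .
\]
Test the equations for $u-u^\tau$ and $v-v^\tau$ with $U$ and $V$. By \eqref{hardy} and Poincar\'e's inequality,
\[
\|\nabla U\|_2^2+\|\nabla V\|_2^2\le C\,\big|\{U+V>0\}\big|^{(2-\gamma)/N}\big(\|\nabla U\|_2^2+\|\nabla V\|_2^2\big).
\]
So $U=V=0$ whenever $\{U+V>0\}$ has small measure, in particular for $\tau$ near $R$.

Let $\tau_0\geq0$ be the least number such that $U=V=0$ for all $\tau>\tau_0$, and suppose $\tau_0>0$. Then $u^{\tau_0}-u$ and $v^{\tau_0}-v$ are nonnegative and superharmonic in $\Sigma_{\tau_0}$. They are positive on the curved part of the boundary, hence positive in $\Sigma_{\tau_0}$. So $\{U+V>0\}$ has small measure for $\tau$ near $\tau_0$, a contradiction. Thus $\tau_0=0$ for every direction, and $u,v$ are radial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poho}]
From \eqref{ivp},
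\begin{gather*}
(t^Nu'v')'=t^n\big[(2-N)u'v'-tfv'-tgu'\big],\\
(t^nu'v)'=t^n(u'v'-vf),\qquad(t^nuv')'=t^n(u'v'-ug),\\
(t^Nvf)'=t^n\big[Nvf+(1+k_1)tfv'\big],\qquad(t^Nug)'=t^n\big[Nug+(1+k_2)tgu'\big].
\end{gather*}
In $P_1'$ the terms in $u'v'$ and in $vf$ cancel, and those in $ug$ add up to $\kappa t^nug$. What remains is
\[
-\frac{p-k_1}{p+1}t^Nfv'-\frac{q-k_2}{q+1}t^Ngu'=e_1+e_2,
\]
because $(p-k_1)f=(p-r)\lambda v^r$ and $(q-k_2)g=(q-s)\mu u^s$. The formula for $P_2'$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ident}]
By symmetry it suffices to treat $Y_1$. Put $z=tv'+\alpha v$, so that
\[
Y_1=-M_1\frac zu+\frac{t^Nvf}{p+1}\,\sigma_1 .
\]
Clearly $Y_1(0)=0$. If $T=R$, then \eqref{flux} and \eqref{bc} give $M_1=O(d^2)$, so $Y_1\to0$ at $R$.

We have $z'=-tg+(\alpha+2-N)v'$ and $N-2-\alpha=\beta-\kappa$. Hence
\[
t^n(zu'-z'u)=P_1+\frac q{q+1}t^Nug-\frac1{p+1}t^Nvf .
\]
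By \eqref{flux},
\[
\Big(-M_1\frac zu\Big)'=-t^nf\sigma_1(tv'+\alpha v)-\Big(P_1+\frac q{q+1}t^Nug-\frac1{p+1}t^Nvf\Big)\xi' .
\]
Next,
\[
\Big(\frac{t^Nvf}{p+1}\sigma_1\Big)'=t^nf\sigma_1\Big(\alpha v+\frac{1+k_1}{p+1}tv'\Big)+\frac{t^Nvf}{p+1}\big(k_1\zeta'-\xi'+k_1'\zeta\big).
\]
When we add these two identities, the terms containing $\sigma_1$ give $-\frac{p-k_1}{p+1}t^Nfv'\sigma_1=e_1\sigma_1$. For $f(v)=\lambda v^r+v^p$, differentiation gives
\[
k_1'=(p-k_1)(k_1-r)\,\frac{v'}v .
\]
So the term containing $k_1'$ equals $-e_1(k_1-r)\zeta$. Since $\sigma_1-(k_1-r)\zeta=r\zeta-\xi$, we arrive at \eqref{Y1}.
\end{proof}

\end{document}
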